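\documentclass{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate,1]{label={(\roman*)},noitemsep,topsep=2pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\RT}{\mathbf{RT}}
\renewcommand{\Pr}{\mathbb{P}}

\title{Purple edges and Ramsey--Tur\'an numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g(n;s,t)$ be the largest number of purple edges in a red/blue/purple colouring of $K_n$ with no red/purple $K_s$ and no blue/purple $K_t$. Lesgourgues, Liebenau and Taylor showed that $g$ is asymptotic to the Ramsey--Tur\'an number when $t=cn$ and $c$ is small. We prove this for every $c$ and, if $s$ is odd, for every $t\gg\sqrt{n\log n}$. For triangles this range is best possible, and we show that the two parameters differ by $\Theta\big((n^2/t)\log(n/t)\big)$ for all admissible $t\le n/\log^2n$.
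\end{abstract}

\section{Introduction}

The Ramsey number $R(s,t)$ is the least $n$ for which every $K_s$-free graph on $n$ vertices has an independent set of size $t$. The best understood case is $s=3$, where Kim~\cite{Kim} settled the order of magnitude and
\begin{equation}\label{eq:R3}
\Big(\frac12-o(1)\Big)\frac{t^2}{\log t}\le R(3,t)\le(1+o(1))\frac{t^2}{\log t}.
\end{equation}
The upper bound is Shearer's~\cite{Shearer}. The lower bound is due to Hefty, Horn, King and Pfender~\cite{HHKP}, following Campos, Jenssen, Michelen and Sahasrabudhe~\cite{CJMS}.

Prompted by a problem of Angell, Lesgourgues, Liebenau and Taylor~\cite{LLT} allowed \emph{purple} edges, which count as both red and blue; see~\cite{Wild} for later work on purple matchings. A partition $R\cup B\cup P$ of $E(K_n)$ is \emph{$(s,t)$-free} if $R\cup P$ has no $K_s$ and $B\cup P$ has no $K_t$. For $n<R(s,t)$, the largest possible $|P|$ is denoted by $g(n;s,t)$. Since $B\cup P$ is the complement of $R$, the second condition says that $\alpha(R)<t$. Hence
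\begin{equation}\label{eq:upper}
|R|+|P|\le\RT_s(n,t),
\end{equation}
where the Ramsey--Tur\'an number $\RT_s(n,t)$ is the largest size of a $K_s$-free $n$-vertex graph with independence number less than $t$. Neighbourhoods in triangle-free graphs are independent, so $\RT_3(n,t)\le nt/2$.

The main results of~\cite{LLT} concern the tightness of~\eqref{eq:upper}. Theorem~1.3 there gives $g(n;s,cn)=(1-o(1))\RT_s(n,cn)$ when $c$ is small in terms of $s$. For $s=3$, Theorem~1.4 there extends this to all $c$, assuming Andr\'asfai's conjecture when $1/3<c<4/11$. It also gives $g\ge(1/2-o(1))\RT_3$ for $t\gg\sqrt{n\log n}$, and $g=\Omega(\RT_3)$ for $t=(\sqrt2+\eps)\sqrt{n\log n}$.

Our first theorem removes the restriction on $c$, the conjecture and the factor $1/2$.

\begin{theorem}\label{thm:general}
Fix $s\ge3$ and let $\sqrt{n\log n}\ll t\le n$. Then
\[g(n;s,t)=(1-o(1))\,\RT_s(n,t)\]
in each of the following cases:
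\begin{enumerate}
\item $s$ is odd;
\item $s$ is even and $t\ge n\exp\big(-o(\sqrt{\log n/\log\log n})\big)$;
\item $s\ge6$ is even and $t\le n^{1-\eps}$ for a fixed $\eps>0$.
\end{enumerate}
In particular, it holds for $t=cn$, for every $s\ge3$ and every $c\in(0,1]$.
\end{theorem}

The proof for linear $t$ does not need the value of $\RT_s(n,cn)$, which is not known in general. Most of our work concerns triangles, where we find the order of the error term.

\begin{theorem}\label{thm:second}
There is a constant $C$ such that, whenever $n<R(3,t)$ and $t\le n/5$,
\[
\frac{nt}{2}-C\Big(\frac{n^2}{t}\log\frac nt+n\log^2n\Big)\le g(n;3,t)\le\RT_3(n,t)-\frac1C\cdot\frac{n^2}{t}\log\frac nt .
\]
In particular, $\RT_3(n,t)-g(n;3,t)=\Theta\big((n^2/t)\log(n/t)\big)$ if also $t\le n/\log^2n$.
\end{theorem}

Together, the two theorems show that $g(n;3,t)=(1-o(1))\RT_3(n,t)$ \emph{if and only if} $t\gg\sqrt{n\log n}$. The first-order asymptotics for sublinear $t$ could also be obtained by blowing up the graph of~\cite{HHKP}, whose average degree is asymptotic to its independence number. Theorem~\ref{thm:second} requires much tighter control of the independence number, and we use a different construction for it.

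When $t$ has order $\sqrt{n\log n}$, we determine the error term up to a factor of two.

\begin{theorem}\label{thm:window}
For fixed $\gamma>1$ and $t=\lceil\gamma\sqrt{n\log n}\rceil$,
\[
\Big(1-\frac1{\gamma^2}-o(1)\Big)\frac{nt}2\le g(n;3,t)\le\Big(1-\frac1{2\gamma^2}+o(1)\Big)\frac{nt}2 .
\]
\end{theorem}

The upper bound is Observation~1.5 of~\cite{LLT}, credited there to Anastos, Das, Morris and Rathke. The lower bound is new, and lowers the threshold on $\gamma$ from $\sqrt2$ to $1$. Merely showing that $g$ is defined for some $\gamma<1$ would improve~\eqref{eq:R3}.

Finally, Theorem~1.6 of~\cite{LLT} states that $g(n;s,t)=\Omega(\RT_s(n,t/\log n))$. A short argument removes the logarithm, and shows that $g$ is close to $\RT_s$ in density at all but boundedly many scales of $t$.

\begin{proposition}\label{prop:compare}
Let $s\ge3$ and $m\ge2$ be integers. If $n<R(s,t)$, then
\[g(n;s,t)\ge(1-1/m)\,\RT_s(n,t/m).\]
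For each $n$, the integers $t\le n$ with $g(n;s,t)<\RT_s(n,t)-n^2/m$ are covered by at most $m$ intervals of the form $(x/m,x]$.
\end{proposition}

\noindent\textbf{Organisation.} Section~\ref{sec:pre} collects the results that we quote. Theorems~\ref{thm:second} and~\ref{thm:window} are proved in Sections~\ref{sec:second} and~\ref{sec:window}. Section~\ref{sec:general} treats general $s$, and Section~\ref{sec:end} describes what remains open.

\section{Preliminaries}\label{sec:pre}

\textbf{Notation.} Logarithms are natural, and $f\ll f'$ means $f=o(f')$. We identify graphs with their edge sets. In $\RT_s(n,t)$ we allow real $t$, and the value is $0$ if no suitable graph exists. A colouring is specified by $R$ and $P$, all other pairs being blue.

\subsection{Triangle-free graphs}

Shearer~\cite{Shearer} proved that a triangle-free $n$-vertex graph of average degree at most $d$ has an independent set of size $(1-o(1))n\log d/d$ as $d\to\infty$. Apply this to the red graph of an optimal colouring and write $q=n/t$. By~\eqref{eq:upper},
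\begin{equation}\label{eq:shearer}
\RT_3(n,t)-g(n;3,t)\ge|R|\ge(1/2-o(1))\,nq\log q\qquad\text{as }q\to\infty.
\end{equation}
For bounded $q$, Tur\'an's theorem gives $|R|\ge n(q-1)/2$. This proves the upper bounds in Theorems~\ref{thm:second} and~\ref{thm:window}.

We use the following strengthening of Kim's theorem. It follows from the theorem of Guo and Warnke on pseudorandom triangle-free subgraphs, with a complete host graph.

\begin{theorem}[Guo and Warnke~\cite{GW}]\label{thm:GW}
There is $C_0\ge1$ such that, for all large $N$, some triangle-free graph on $N$ vertices has an edge between any two disjoint sets of size $\lceil C_0\sqrt{N\log N}\rceil$. In particular, its independence number is $O(\sqrt{N\log N})$.
\end{theorem}

Following Krivelevich~\cite{Kriv}, we remove triangles from random graphs by deleting a maximal disjoint family of them. The loss is controlled by the next lemma.

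\begin{lemma}[Erd\H{o}s and Tetali~\cite{ET}]\label{lem:ET}
Select the elements of a finite set independently at random. If the expected number of fully selected members of a family of subsets is at most $\mu$, then $j$ pairwise disjoint members are fully selected with probability at most $\mu^j/j!\le(e\mu/j)^j$.
\end{lemma}

\subsection{Ramsey--Tur\'an theory}

\begin{theorem}[\cite{ES,EHSS,FLZ,BHS}]\label{thm:RT}
Fix $\ell\ge2$ and let $\sqrt{n\log n}\ll t\ll n$. Then
\begin{enumerate}
\item $\RT_{2\ell+1}(n,t)=\big(\frac{\ell-1}{\ell}+o(1)\big)\frac{n^2}2$;
\item $\RT_{2\ell}(n,t)=\big(\frac{3\ell-5}{3\ell-2}+o(1)\big)\frac{n^2}2$ if $t\ge n\exp\big(-o(\sqrt{\log n/\log\log n})\big)$;
\item $\RT_{2\ell}(n,t)=\big(\frac{\ell-2}{\ell-1}+o(1)\big)\frac{n^2}2$ if $t\le n^{1-\eps}$ for a fixed $\eps>0$.
\end{enumerate}
\end{theorem}

The upper bounds are due, in order, to Erd\H{o}s and S\'os~\cite{ES}, to Erd\H{o}s, Hajnal, S\'os and Szemer\'edi~\cite{EHSS}, and to Balogh, Hu and Simonovits~\cite{BHS}. The lower bounds in (i) and (iii) come from balanced joins of $\ell$ and of $\ell-1$ graphs from Theorem~\ref{thm:GW}. For $\ell=2$, the lower bound in (ii) is Theorem~1.10 of Fox, Loh and Zhao~\cite{FLZ}. For larger $\ell$, join their graph on $4n/(3\ell-2)$ vertices to $\ell-2$ graphs from Theorem~\ref{thm:GW}, each on $3n/(3\ell-2)$ vertices.

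\section{The triangle case: the second-order term}\label{sec:second}

We start from a graph $F$ of degree almost $t$, consisting mostly of disjoint complete bipartite graphs. We then look for a red graph that is compatible with $F$ in the following sense.

\begin{observation}\label{obs:FR}
Let $F$ and $R$ be triangle-free graphs on the same vertex set, such that every neighbourhood in $F$ is independent in $R$. Let $P$ consist of the edges of $F$ whose ends are at distance at least $3$ in $R$. Then $R\cup P$ is triangle-free.
\end{observation}

Indeed, a red edge has no common purple neighbour, and a purple edge has no common red neighbour. The building block for $R$ is a Ramsey graph of optimal order of magnitude that splits exactly into maximum independent sets.

\begin{lemma}\label{lem:block}
For every integer $Q\ge2$ there are an integer $w$ with $Q\le w=O(Q\log Q)$ and a triangle-free graph $H$ with $\alpha(H)=w$, whose vertex set is partitioned into $Q$ independent sets of size $w$.
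\end{lemma}

\begin{proof}
Let $N=\lceil KQ^2\log Q\rceil$, $b=\lceil C_0\sqrt{N\log N}\rceil$ and $w=10b$. If $K$ is a large absolute constant, then $Q\le w=O(Q\log Q)$ and $N\ge2Qw$. In the graph from Theorem~\ref{thm:GW}, keep $2Q$ disjoint \emph{parts} of size $w$ and delete the edges inside each part.

We apply the standard procedure of removing sets that fail to expand. Suppose that, in the current graph, there are a part $A$ and a set $S$ outside $A$ with $|S|\le b$ and $|N(S)\cap A|<2|S|$. Then delete $S$, charge its vertices to $A$, and discard every part that now has fewer than $5b$ vertices. Repeat for as long as possible.

Fewer than $b$ vertices are charged to any part $A$. Otherwise, when their number first reaches $b$, it is less than $2b$, so they have fewer than $4b$ neighbours in the current part $A$. At least $b$ vertices of $A$ are then adjacent to none of them, contradicting Theorem~\ref{thm:GW}. Thus fewer than $2Qb$ vertices are charged in total. Each discarded part lost more than $5b$ such vertices, so at least $Q$ parts survive. Keep $Q$ of them. Restore each to size $w$ by giving some of its vertices one non-adjacent twin. The resulting graph $H$ is triangle-free and its parts are independent.

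Suppose that $I$ is independent in $H$ and $|I|>w$. Replacing twins by their originals gives an independent set $I'$ with $|I'|>5b$. If $I'$ met every part in fewer than $b$ vertices, we could split the parts into two groups, each containing at least $b$ vertices of $I'$. This contradicts Theorem~\ref{thm:GW}. So $|I'\cap A|\ge b$ for some part $A$, and the same theorem shows that $S=I'\setminus A$ has fewer than $b$ vertices. As the procedure has stopped, $I$ misses at least $2|S|$ vertices of $A$. It has at most $2|S|$ vertices outside $A$, so $|I|\le w$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Only the lower bound remains. Let $q=n/t$ and $Q=\lceil2q\rceil$. Take $H$ and $w=O(q\log q)$ from Lemma~\ref{lem:block}, with parts $A_1,\dots,A_Q$. We may assume that $n$ is large and $t\ge4w$, since otherwise the bound is negative for large $C$. Let $\tau$ be the largest multiple of $w$ below $t-w$, so that
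\[t/2\le t-2w\le\tau<t-w.\]
For an even integer $\ell\le n/\tau\le Q$ to be chosen, let $U=(A_1\cup\dots\cup A_\ell)\times[\tau/w]$. Define two graphs on $U$.
\begin{itemize}[noitemsep]
\item In $D$, join $(x,c)$ to $(y,c')$ if $xy\in H$ and $|c-c'|\le1$.
\item In $F$, join $A_{2i-1}\times[\tau/w]$ completely to $A_{2i}\times[\tau/w]$, for each $i\le\ell/2$.
\end{itemize}
Both graphs are triangle-free. The graph $D$ has maximum degree at most $3w$, and $\alpha(D)\le\tau$ because each value of $c$ contributes at most $w$ vertices to an independent set. The graph $F$ is $\tau$-regular, and its neighbourhoods are independent in $D$. Each vertex has at most $5w$ neighbours in $F$ within distance two in $D$.

Suppose first that $2\tau\le Qw$. Take $\ell$ as large as possible. Fewer than $2\tau$ vertices remain, so we can place an induced subgraph of $H$ on them. Let $R$ be its disjoint union with $D$. Then $\alpha(R)\le\tau+w<t$, and Observation~\ref{obs:FR} gives
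\[|P|\ge(n-Qw)(\tau-5w)/2=nt/2-O(nw),\]
as required. Here we may assume that $n\ge Qw$ and $\tau\ge5w$, since otherwise $t=O(w)$ and the bound is again trivial.

From now on let $2\tau>Qw$. Then $t>q^2$, that is, $t>n^{2/3}$. We absorb the remaining vertices into a circulant graph; circulants were used for a related purpose by Sidorenko~\cite{Sid} and Brandt~\cite{Brandt}. Choose $\ell\ge0$ so that $m=n-\ell\tau$ lies in $[5\tau,7\tau)$, and add the vertex set $Z=\mathbb Z/m\mathbb Z$. Join two vertices of $Z$ in $D$ if their cyclic distance is $\tau$ or $\tau+1$, and in $F$ if it exceeds $(m-\tau)/2$. Both graphs remain triangle-free. Each $F$-neighbourhood in $Z$ consists of $\tau-1$ or $\tau$ consecutive elements.

Call a pair \emph{free} if it joins $U$ to $Z$, or if it lies in $Z$ and has cyclic distance at least $\tau+2$. No $F$-neighbourhood contains a free pair or an edge of $D$. A \emph{zone} is either $U$ or a set of $2\tau$ consecutive elements of $Z$.

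\begin{claim}\label{cl:count}
Every zone $W$ satisfies $\alpha(D[W])\le\tau$. For $j\ge0$, it contains at most $n^{O(j+w)}$ independent sets of $D$ of size at least $\tau-j$.
\end{claim}

\begin{proof}
Let $I\subseteq W$ be independent with $|I|\ge\tau-j$. If $W=U$, put $I_c=\{x:(x,c)\in I\}$. The set $I_c\cup I_{c+1}$ is independent in $H$, so
\[|I_c\triangle I_{c+1}|\le(w-|I_c|)+(w-|I_{c+1}|).\]
These symmetric differences thus have total size at most $2j$. Together with $I_1$, which has at most $w$ elements, they determine $I$.

Otherwise we may assume that $W=[2\tau]$. Write a word of length $\tau$ whose $x$th letter is $\mathsf a$ if $x\in I$, is $\mathsf b$ if $x+\tau\in I$, and is blank otherwise. The edges of length $\tau$ make this well defined, so $|I|\le\tau$ and there are at most $j$ blanks. The edges of length $\tau+1$ prevent $\mathsf a$ from being followed directly by $\mathsf b$. Hence the word is determined by its blanks and by one switching point in each of the at most $j+1$ intervals that they leave.
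\end{proof}

\begin{claim}\label{cl:zone}
For every set $I$ of at least $\tau$ vertices, there is a zone $W$ such that each vertex of $I\setminus W$ lies in at least $\tau/4$ free pairs inside $I$.
\end{claim}

\begin{proof}
We may assume that some $v\in I$ lies in fewer than $\tau/4$ such pairs, as otherwise any zone will do. If $v\in U$, then $|I\cap U|>3\tau/4$ and we take $W=U$.

If $v\in Z$, represent $Z$ by the integers in $(-m/2,m/2]$ with $v=0$. More than $3\tau/4$ elements of $I$ lie in $[-\tau-1,\tau+1]$. Let $I^-$ and $I^+$ be the $\lceil\tau/4\rceil$ smallest and largest of them, and put $a=\max I^-$ and $b=\min I^+$. Since $b-a\ge3$, some zone $W$ contains $[b-\tau-1,a+\tau+1]$. As $m\ge5\tau$, every $u>a+\tau+1$ forms a free pair with all of $I^-$, and every $u<b-\tau-1$ does so with all of $I^+$. Vertices of $U$ form free pairs with both sets.
\end{proof}

Call a free pair \emph{usable} if it has no common neighbour in $D$. This excludes at most six free pairs at each vertex. Select each usable pair independently with probability $p=K\log n/\tau$, where $K$ is a large absolute constant, and add the selected pairs to $D$. Every triangle now has at least two selected edges. Take a maximal family of triangles, no two sharing a selected edge, and delete all their selected edges. The resulting graph $R\supseteq D$ is triangle-free.

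Fix a set of $M\ge1$ usable pairs. By Chernoff's bound, at least $Mp/2$ of them are selected, except with probability $e^{-Mp/8}$. Since $t>n^{2/3}$, the expected number of triangles containing one of them is at most $Mp(np^2+6wp)=o(Mp)$. By Lemma~\ref{lem:ET}, our family has $Mp/6$ or more such triangles with probability at most $e^{-Mp}$. So $R$ misses all $M$ pairs with probability at most $2e^{-Mp/8}$.

Let $I$ be independent in $D$ with $|I|=\tau+w$. Take $W$ from Claim~\ref{cl:zone} and put $j=|I\setminus W|$. Then $I$ contains at least $j(\tau/4-6)/2\ge j\tau/10$ usable pairs. By Claim~\ref{cl:count} we have $j\ge w$, and there are $n^{O(j)}$ choices of $W$, $I\cap W$ and $I\setminus W$ for a given $j$. For large $K$, therefore,
\[\Pr[\alpha(R)\ge\tau+w]\le\sum_{j\ge w}n^{O(j)}\cdot2n^{-Kj/80}=o(1).\]

Finally, define $P$ as in Observation~\ref{obs:FR}. Paths of length at most two in $D$ exclude $O(nw)$ edges of $F$. Paths using a selected edge exclude a given edge of $F[U]$ with probability at most $mp^2$, and a given edge of $F[Z]$ with probability at most $9p+np^2$. Their expected contribution is at most
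\[n\tau\cdot mp^2+m\tau(9p+np^2)=O(n\log^2n).\]
By Markov's inequality, some outcome has $\alpha(R)<t$ and $|P|\ge n(\tau-1)/2-O(nw+n\log^2n)$. Since $\tau\ge t-2w$ and $w=O(q\log q)$, the theorem follows.
\end{proof}

\section{The triangle case near the Ramsey threshold}\label{sec:window}

For the lower bound in Theorem~\ref{thm:window}, we use the construction of Hefty, Horn, King and Pfender~\cite{HHKP}, which overlays two random blow-ups, and colour a random subset of its edges red. The idea of weighing the projections of a set against its open pairs is also theirs. We take larger blow-ups, which lets us control closed pairs by a forbidden subgraph.

\subsection{The construction}

Fix $\eps\in(0,1/10)$ so small that $\rho=(1+4\eps)/\gamma^2<1$. Set
\[\sigma=\frac{\eps^3}{100},\qquad r=\Big\lceil\frac5\sigma\Big\rceil,\qquad p=(1-2\eps)\frac t{2n},\qquad L=\log\frac1p,\qquad k=\lceil p^{\sigma-2}\rceil.\]
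Since $L=(1/2+o(1))\log n$, for large $n$ we have
\begin{equation}\label{eq:par}
\rho pt\ge(1+\eps)L,\qquad pt\le\gamma^2L,\qquad kp^2\le2p^\sigma,\qquad pk\ll t,\qquad\log n\ll n/k\ll t.
\end{equation}

All of the following random choices are independent. For $i\in\{1,2\}$, let $H_i$ be a binomial random graph $G(k,p)$, give each of the $n$ vertices $v$ a uniform label $\varphi_i(v)\in[k]$, and \emph{$i$-mark} each pair of vertices with probability $\rho$. Obtain $H_i'$ from $H_i$ by deleting the edges of a maximal family of edge-disjoint triangles.

For $x\in[k]$, the \emph{$i$-arm} of $x$ is $\varphi_i^{-1}(N_{H_i}(x))$. A pair is \emph{$i$-closed} if it lies in an $i$-arm. A pair $uv$ is an \emph{$i$-edge} if $\varphi_i(u)\varphi_i(v)\in H_i'$ and $uv$ is not $(3-i)$-closed. Let $G$ consist of all $1$-edges and $2$-edges. Let $R$ consist of the pairs that are $i$-marked $i$-edges for some $i$, and let $P=G\setminus R$.

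The graph $G$ is triangle-free. Indeed, two sides of any triangle are $i$-edges for the same $i$. The third side is then $i$-closed, so it is an $i$-edge too, and this gives a triangle in $H_i'$.

Let $\mathcal T$ be the event that, for both $i$,
\begin{enumerate}
\item all degrees in $H_i$ are $(1+o(1))pk$, and all fibres of $\varphi_i$ have size $(1+o(1))n/k$;
\item any two vertices of $H_i$ have fewer than $r$ common neighbours;
\item $H_i$ does not contain the graph obtained from $K_{r,r}$ by subdividing each edge once.
\end{enumerate}
Then $\Pr[\mathcal T]=1-o(1)$. Property (i) follows from Chernoff's bound, while (ii) and (iii) fail for a given $i$ with probability at most $k^2(kp^2)^r=o(1)$ and $k^{2r}(kp^2)^{r^2}=o(1)$. Under $\mathcal T$, every arm has size $(1+o(1))pn\le(1-\eps)t/2$.

Under $\mathcal T$ there are $(1+o(1))pn^2$ choices of $i$ and a pair $uv$ with $\varphi_i(u)\varphi_i(v)\in H_i$. The expected number of such choices for which $uv$ is not an $i$-edge, or is counted for both $i$, is $O(pn^2(kp^2+1/k+p))=o(pn^2)$. The inequalities of Markov and Chernoff now give, with high probability,
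\begin{equation}\label{eq:P}
|P|\ge(1-\rho-o(1))pn^2=(1-\rho-o(1))(1-2\eps)\frac{nt}2.
\end{equation}

\subsection{Red independent sets}

Given $\theta>0$ and a set $I$ of $t$ vertices, call an arm \emph{heavy} if it contains at least $\theta t$ vertices of $I$. A pair in $I$ is \emph{$i$-stray} if it is $i$-closed but lies in no heavy $i$-arm.

\begin{lemma}\label{lem:stray}
For every $\eta\in(0,1)$ there is $\theta>0$ such that, for large $n$, the event $\mathcal T$ implies the following for all $I$ and $i$. There are at most $2/\theta$ heavy $i$-arms, only $o(t)$ vertices lie in two of them, and at most $\eta t^2$ pairs are $i$-stray.
\end{lemma}

\begin{proof}
Let $\theta=\eta^{r^2}/(4r^3)$. Two $i$-arms share $O(n/k)=o(t)$ vertices. Thus $\lceil2/\theta\rceil$ heavy $i$-arms would cover $(2-o(1))t$ vertices of $I$, and the first two assertions follow.

Suppose that more than $\eta t^2$ pairs are $i$-stray. For each of them fix a \emph{witness} $x\in[k]$ whose $i$-arm contains it; this arm is not heavy. Sample $u_1,\dots,u_r,v_1,\dots,v_r$ uniformly and independently from $I$. By two applications of Jensen's inequality, all pairs $u_av_b$ are stray with probability at least $\eta^{r^2}$. Given a stray pair $u_av_b$, another sampled vertex lies in the arm of its witness with probability less than $\theta$, and has the witness as its label with probability $o(1)$. Two sampled vertices have the same label with probability $o(1)$. The total probability of these coincidences is at most $2r^3\theta+o(1)<\eta^{r^2}$. So for some sample all $r^2$ pairs are stray, and the $2r$ labels and $r^2$ witnesses are all distinct. This contradicts (iii).
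\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
By~\eqref{eq:P}, and since $\eps$ can be arbitrarily small, it suffices to show that $\alpha(R)<t$ with high probability. Choose $\xi>0$ small in terms of $\eps$, then $\eta$ small in terms of $\xi$ and $\gamma$, and then $\theta$ from Lemma~\ref{lem:stray}. Put $j=\lceil\xi tL\rceil$.

A \emph{pattern} on a $t$-set $I$ consists of sets $X_1,X_2\subseteq I$ and, for each $i$, at most $2/\theta$ disjoint \emph{blocks} in $X_i\setminus X_{3-i}$, each of size at most $(1-\eps)t/2$. There are $e^{O(t)}$ patterns on $I$. Let $F_i$ be the set of pairs in $X_i$ that do not lie within a block. A \emph{hit} is a choice of $i$ and an $i$-marked pair $uv\in F_i$ with $\varphi_i(u)\varphi_i(v)\in H_i$. For a fixed pattern, define the following events.
\begin{itemize}[noitemsep]
\item[$\mathcal A$:] For both $i$, the map $\varphi_i$ is injective on $X_i$ and $|\varphi_i(I)|\le|X_i|+\sigma t$.
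\item[$\mathcal E_1$:] For some $i$, at most $\eta t^2$ pairs are $(3-i)$-stray, and at least $j$ of them lie in $X_i$ and are mapped by $\varphi_i$ to edges of $H_i$.
\item[$\mathcal E_2$:] For some $i$, there are $j$ edge-disjoint triangles in $H_i$, each with an edge inside $\varphi_i(X_i)$.
\item[$\mathcal E_3$:] There are at most $8j$ hits.
\end{itemize}

\begin{claim}\label{cl:pattern}
If $\mathcal T$ holds and $I$ is independent in $R$, then $\mathcal A\cap(\mathcal E_1\cup\mathcal E_2\cup\mathcal E_3)$ holds for some pattern on $I$.
\end{claim}

\begin{proof}
Set aside the $o(t)$ vertices that lie in two heavy $i$-arms for some $i$. Among the other vertices of $I$ that lie in no heavy $i$-arm, choose one for each value of $\varphi_i$ that occurs, and let these form $X_i$. The blocks in $X_i$ are its intersections with the heavy $(3-i)$-arms. This is a pattern. The heavy $i$-arms carry only $O(pk)=o(t)$ values of $\varphi_i$, so $\mathcal A$ holds.

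No hit $(i,uv)$ is an $i$-edge, as it would be red. By the choice of blocks, either $uv$ is $(3-i)$-stray or $\varphi_i(u)\varphi_i(v)\in H_i\setminus H_i'$. If $\mathcal E_1$ and $\mathcal E_2$ both fail, there are therefore at most $2(j+3j)$ hits.
\end{proof}

Fix $I$ and a pattern. Write $|X_1\cap X_2|=at$, $|X_i\setminus X_{3-i}|=b_it$ and $z=1-a-b_1-b_2$. The bound on block sizes gives
\[|F_i|\ge\Big((a+b_i)^2-b_i\min\Big\{b_i,\frac{1-\eps}2\Big\}-o(1)\Big)\frac{t^2}2.\]
Hence $|F_1|+|F_2|\ge(f-o(1))t^2$, where
\[f=a(1-z)+\psi\le1\qquad\text{and}\qquad\psi=\frac12\sum_{i=1}^2b_i\max\Big\{0,\,b_i-\frac{1-\eps}2\Big\}.\]

Condition on any labels satisfying $\mathcal A$. The $(3-i)$-stray pairs are then determined by $H_{3-i}$, which is independent of $H_i$. By Lemma~\ref{lem:ET} and~\eqref{eq:par}, the conditional probability of $\mathcal E_1\cup\mathcal E_2$ is at most
\begin{equation}\label{eq:E12}
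2\Big(\frac{e\eta t^2p}{j}\Big)^j+2\Big(\frac{et^2kp^3}{j}\Big)^j\le4\Big(\frac{e\eta\gamma^2}{\xi}\Big)^j\le e^{-2tL}.
\end{equation}
By injectivity, the number $Y$ of hits is binomial with parameters $|F_1|+|F_2|$ and $\rho p$. Thus the conditional probability of $\mathcal E_3$ is at most
\begin{equation}\label{eq:E3}
\xi^{-8j}\,\mathbb E[\xi^Y]\le\exp\Big(8j\log\frac1\xi-(1-\xi)\rho p(|F_1|+|F_2|)\Big)\le e^{-((1+\eps)f-\sigma)tL}.
\end{equation}

To bound $\Pr[\mathcal A]$, reveal the labels of $I$ one at a time. At least $(1-\sigma)t-|X_i|$ values of $\varphi_i$ must repeat an earlier one, and each does so with probability at most $t/k=e^{-(1-\sigma+o(1))L}$. Since $2t-|X_1|-|X_2|=(1-a+z)t$ and $\binom nt\le e^{(1+o(1))tL}$, we obtain
\begin{equation}\label{eq:A}
\binom nt\Pr[\mathcal A]\le\binom nt4^t(t/k)^{(1-a+z-2\sigma)t}\le e^{(a-z+4\sigma+o(1))tL}.
\end{equation}
It remains to compare exponents. As $a+z\le1$,
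\begin{equation}\label{eq:gap}
(1+\eps)f-(a-z)\ge\eps a(1-z)+z(1-a)+\psi\ge\eps a^2+z^2+\psi\ge\eps^3/8.
\end{equation}
For the last inequality, if $a+z\ge\eps/2$ then $\eps a^2+z^2\ge\eps(a+z)^2/2\ge\eps^3/8$. Otherwise some $b_i$ is at least $1/2-\eps/4$, and then $\psi\ge\eps/32$.

Summing over all sets and patterns, Claim~\ref{cl:pattern} and \eqref{eq:E12}--\eqref{eq:gap} give
\[\Pr[\mathcal T\text{ and }\alpha(R)\ge t]\le e^{O(t)}\Big(e^{-(1-o(1))tL}+e^{-(\eps^3/8-5\sigma-o(1))tL}\Big)=o(1).\qedhere\]
\end{proof}

\section{General clique sizes}\label{sec:general}

\subsection{A comparison for all independence numbers}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
We may assume that $\RT_s(n,t/m)>0$; let $G$ be an extremal graph. A random partition of $V(G)$ into $m$ classes has on average $(1-1/m)e(G)$ crossing edges. Fix a partition with at least this many. Colour its crossing edges purple and the other edges of $G$ red. Then $\alpha(R)\le m\alpha(G)<t$, which proves the inequality.

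It follows that $g(n;s,t)\ge\RT_s(n,t/m)-n^2/(2m)$. So every $t$ in the second assertion satisfies
\[\RT_s(n,t)-\RT_s(n,t/m)>n^2/(2m).\]
Let $t_1$ be the largest such $t$, and let $t_{i+1}$ be the largest one not exceeding $t_i/m$. Since $\RT_s(n,\cdot)$ is non-decreasing and takes values in $[0,n^2/2]$, this sequence has fewer than $m$ terms. The intervals $(t_i/m,t_i]$ form the required cover.
\end{proof}

\subsection{Asymptotic equality}

For linear $t$, we apply the blow-up colouring of~\cite[Definition~2.1]{LLT} to an extremal graph of large but fixed order.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
It suffices to prove the result along every subsequence on which $t/n\to c$ and $\RT_s(n,t)/n^2\to\lambda$ for some $c$ and $\lambda$.

Suppose that $c>0$. The disjoint union of $K_{\lfloor t/3\rfloor,\lfloor t/3\rfloor}$ and a graph from Theorem~\ref{thm:GW} shows that $\lambda>0$. Fix a small $\eta>0$. A sufficiently late term $k$ of the subsequence provides a $K_s$-free graph $H$ on $k$ vertices with $\alpha(H)\le(1+\eta)ck$ and $e(H)\ge(\lambda-\eta)k^2$. Keep $H$ fixed and let $m=\lfloor(1-2\eta)n/k\rfloor$. On $V(H)\times[m]$, for every $xy\in H$, colour $(x,i)(y,j)$ red if $i=j$ and purple otherwise. On the other $n-mk$ vertices place a red graph from Theorem~\ref{thm:GW}. Then $R\cup P$ is $K_s$-free, and for large $n$,
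\begin{align*}
\alpha(R)&\le m\alpha(H)+o(n)\le(1-\eta)cn+o(n)<t,\\
|P|&=m(m-1)e(H)\ge\big((1-2\eta)^2(\lambda-\eta)-o(1)\big)n^2.
\end{align*}
Letting $\eta\to0$ settles this case.

Suppose that $c=0$. If $s=3$, the error term in the lower bound of Theorem~\ref{thm:second} is $o(nt)$, so $g(n;3,t)\ge(1-o(1))nt/2$, as required. If $s\ge4$, then for every fixed $m$ the same case of Theorem~\ref{thm:RT} applies to $t$ and to $t/m$, with a positive leading constant. Proposition~\ref{prop:compare} gives $g(n;s,t)\ge(1-1/m-o(1))\RT_s(n,t)$, and we let $m\to\infty$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

\textbf{Larger cliques.} Let $R^{-1}(s,n)$ be the least independence number of a $K_s$-free graph on $n$ vertices. We have answered the following question affirmatively for $s=3$, but we could not settle it for any $s\ge4$.

\begin{question}
Is $g(n;s,t)=(1-o(1))\RT_s(n,t)$ whenever $t\gg R^{-1}(s,n)$?
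\end{question}

By Proposition~\ref{prop:compare}, a counterexample can occur only where dividing $t$ by a constant changes $\RT_s(n,t)$ by at least a constant factor.

\medskip\noindent
\textbf{The second-order term.} The lower bound in Theorem~\ref{thm:window} would be asymptotically exact if Shearer's bound could be doubled to match random graphs. In Theorem~\ref{thm:second}, the term $n\log^2n$ arises only from attaching the circulant. We do not know whether it can be removed.

\begin{question}
Is $nt/2-g(n;3,t)=(1+o(1))(n^2/t)\log(n/t)$ whenever $(1+\eps)\sqrt{n\log n}\le t\ll n$?
\end{question}

\end{document}
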